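\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gkn}{Gr(k,n)}
\newcommand{\aligns}{\mathit{Alignments}}
\DeclareMathOperator{\GL}{GL}

\title[Smooth Positroid Varieties]{A Short Proof of the Pattern Avoidance Characterization of Smooth Positroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positroids, decorated permutations, torus actions, Grassmannian}

\begin{document}

\begin{abstract}
Positroid varieties are subvarieties of the Grassmannian indexed by decorated permutations. Billey and Weaver characterized the smooth ones in terms of Johnson graphs, crossed alignments, and spirographs. We give a short proof of their full theorem. A smooth torus-stable subvariety of the Grassmannian meets each standard chart in a coordinate subspace or not at all. Comparing two adjacent charts shows that such a subvariety, if irreducible, is a product of Grassmannians. This replaces the Jacobian computation and the injection into the set of alignments in the original proof.
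\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{positroid} is the matroid of a real $k\times n$ matrix of rank $k$ with no negative maximal minor. Postnikov \cite{Pos} used these matroids to index the cells of the totally nonnegative Grassmannian, and he matched them with \emph{decorated permutations}: permutations of $[n]=\{1,\dots,n\}$ in which each fixed point is marked clockwise or counterclockwise. We identify a matroid with its set of bases.

The \emph{positroid variety} $\Pi_\M$ of a positroid $\M$, studied by Knutson, Lam, and Speyer \cite{KLS}, is the subvariety of the complex Grassmannian $\Gkn$ where the Pl\"ucker coordinates $\Delta_I$ with $I\notin\M$ vanish. Its dimension is visible in a drawing of the decorated permutation $w$ of $\M$.

Put $1,\dots,n$ clockwise on a circle. The \emph{chord diagram} $D(w)$ has an arc $i\mapsto w(i)$ for every $i$, drawn as a straight chord, or as a small loop if $w(i)=i$. Two distinct arcs \emph{cross} if their chords meet, possibly at an endpoint. Loops cross nothing. The \emph{span} of an arc is the clockwise path along the circle from its tail to its head. For a clockwise fixed point this is one full turn, and for a counterclockwise fixed point it is a single point. Two arcs form an \emph{alignment} if the span of one lies in the span of the other and avoids its ends. In the picture, the two arcs are disjoint and point the same way. We write $\aligns(w)$ for the set of alignments. An alignment is \emph{crossed} if some third arc crosses both of its arcs.

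\begin{Ex}\label{ex:intro}
The only alignment of $4312$ is $(1\mapsto4,\ 2\mapsto3)$, and $3\mapsto1$ crosses it. The positroid variety is the singular hypersurface $\Delta_{23}=0$ in $Gr(2,4)$. The permutation $532614$ has four alignments, none of them crossed. Its positroid variety is a copy of $Gr(2,4)\times Gr(1,2)$ in $Gr(3,6)$.
\end{Ex}

\begin{Th}[{\cite[Sect.~5]{KLS}, \cite[Sect.~17]{Pos}}]\label{thm:dim}
If $\M$ is a positroid of rank $k$ on $[n]$ with decorated permutation $w$, then $\Pi_\M$ is irreducible of dimension $k(n-k)-\#\aligns(w)$.
\end{Th}

Positroid varieties are stable under the torus $T$ of diagonal matrices in $\GL_n$. Our first theorem shows that this property and irreducibility already determine what the smooth ones look like. For a subvariety $X\subseteq\Gkn$, put
\[
\M(X)=\Big\{I\in\tbinom{[n]}{k} : \Delta_I \text{ is not identically zero on } X\Big\}.
\]
The \emph{Johnson graph} of a collection $\M$ of $k$-subsets has vertex set $\M$, with $I$ and $J$ adjacent when $|I\cap J|=k-1$.

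\begin{Th}\label{thm:stable}
For an irreducible, closed, $T$-stable subvariety $X\subseteq\Gkn$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is smooth.
\item[(b)] Every vertex of the Johnson graph of $\M(X)$ has degree $\dim X$.
\item[(c)] There are a partition of $[n]$ into blocks $B$ and integers $k_B$ such that $X$ is the set of all subspaces $\bigoplus_B V_B$ with $V_B\subseteq\C^B$ and $\dim V_B=k_B$.
\end{enumerate}
\end{Th}

The implication (a)$\Rightarrow$(c) was proved for Richardson varieties in $\Gkn$ by Billey and Coskun \cite{BC}, and for torus orbit closures by Noji and Ogiwara \cite{NO}. The latter paper is the closest to ours in method. It attaches a bipartite graph to a basis and performs the basis exchange given by the middle edge of a three-edge path, in order to find a nonsimple vertex of a matroid polytope. We use the same graph and the same exchange.

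One more definition is needed for the main theorem. We say that $D(w)$ restricts to a \emph{spirograph} on $B=\{b_1<\dots<b_m\}$ if there is an integer $t$ with $w(b_i)=b_{i+t}$ for all $i$, where indices are taken modulo $m$.

\begin{Th}[Billey--Weaver]\label{thm:main}
Let $\M$ be a positroid of rank $k$ on $[n]$ with decorated permutation $w$, and put $d=k(n-k)-\#\aligns(w)$. The following are equivalent.
\begin{enumerate}
\item $\Pi_\M$ is smooth.
\item Each $J\in\M$ satisfies $\#\{I\in\M : |I\cap J|=k-1\}=d$.
\item The Johnson graph of $\M$ is regular of degree $d$.
\item No alignment of $w$ is crossed.
\item $D(w)$ is a union of spirographs on the blocks of a noncrossing partition of $[n]$.
\item $\M$ is a direct sum of uniform matroids.
\end{enumerate}
\end{Th}

The equivalence of (1)--(5) is the main theorem of \cite{BW1}. Condition (6) was added in the full paper \cite{BW2}. The proof given there uses Richardson varieties to reduce to $T$-fixed points and computes the rank of a Jacobian matrix at those points. It then shows that smoothness is compatible with rotating, reflecting, reversing, and decomposing a chord diagram. Finally, it builds an injection from the nonbases adjacent to a chosen basis into $\aligns(w)$, and shows that a suitably placed crossed alignment is not in the image. Fluegemann \cite{Flu} later treated the finer question of smoothness at one fixed point, using affine pipe dreams.

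Our proof needs none of these steps. The only facts about positroids that we quote are Theorem~\ref{thm:dim} and Postnikov's bijection, Theorem~\ref{thm:bij}, both of which are also inputs to \cite{BW1}. We never count alignments: the dimension formula serves only to identify the number $d$ in (2) and (3) with $\dim\Pi_\M$.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:proofs}, we first prove Theorem~\ref{thm:stable}, which connects (1), (2), (3), and (6). Two elementary lemmas then connect (6) to (5) and (5) to (4).

\section{Background}\label{sec:background}

This section attaches a matroid, a decorated permutation, and a variety to a set partition with ranks, and recalls Postnikov's bijection. All varieties are complex and reduced.

\subsection{Combinatorial objects}

Write $[i,j]=\{i,i+1,\dots,j\}$, and abbreviate $(J\setminus\{a\})\cup\{b\}$ to $J-a+b$. A \emph{cyclic interval} is a set of labels that are consecutive on the circle. A partition of $[n]$ is \emph{noncrossing} if there are no $a<b<c<e$ with $a,c$ in one block and $b,e$ in another. Equivalently, the blocks have disjoint convex hulls when drawn on the circle.

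\begin{Def}
A \emph{ranked partition} $P$ is a partition of $[n]$ together with an integer $k_B$ for each block $B$, such that $k_B\in\{0,1\}$ if $|B|=1$, and $0<k_B<|B|$ otherwise. Its matroid is
\[
\U_P=\{I\subseteq[n] : |I\cap B|=k_B \text{ for every block } B\},
\]
of rank $k=\sum_B k_B$. Its decorated permutation $w_P$ moves each element of a block $B$ clockwise by $k_B$ places within $B$. A singleton block gives a clockwise fixed point if $k_B=1$ and a counterclockwise one if $k_B=0$.
\end{Def}

The matroids $\U_P$ are exactly the direct sums of uniform matroids, because a summand of rank zero or of full rank splits into singletons. Likewise, a spirograph consisting of fixed points splits into singletons. So condition (5) of Theorem~\ref{thm:main} says that $w=w_P$ for a noncrossing ranked partition $P$.

\subsection{The Grassmannian and its charts}

A point of $\Gkn$ is the row span of a $k\times n$ matrix of rank $k$, and $\Delta_I$ is the minor on the columns in $I$. For a $k$-subset $J$, let $\Omega_J$ be the open set where $\Delta_J\ne0$. Each point of $\Omega_J$ has a unique matrix, with rows indexed by $J$, whose columns in $J$ form the identity. The other entries,
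\begin{equation}\label{eq:coords}
x_{ab}=\pm\,\Delta_{J-a+b}/\Delta_J \qquad (a\in J,\ b\notin J),
\end{equation}
identify $\Omega_J$ with the vector space $\C^{k(n-k)}$. The element $\operatorname{diag}(t_1,\dots,t_n)$ of $T$ acts by
\begin{equation}\label{eq:action}
x_{ab}\longmapsto t_a^{-1}t_b\,x_{ab}.
\end{equation}

For a ranked partition $P$, let $Y_P$ be the set of subspaces described in Theorem~\ref{thm:stable}(c). Every set of that form is some $Y_P$, again by splitting blocks into singletons. As the image of $\prod_B Gr(k_B,|B|)$, the set $Y_P$ is closed and irreducible. As a single orbit of $\prod_B\GL(\C^B)$, it is smooth. Representing its points by block matrices shows that $\M(Y_P)=\U_P$ and that, for $J\in\U_P$,
\begin{equation}\label{eq:block}
Y_P\cap\Omega_J=\{x\in\Omega_J : x_{ab}=0 \text{ whenever $a$ and $b$ lie in different blocks}\}.
\end{equation}

\subsection{Positroids and positroid varieties}

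For $r\in[n]$, let $<_r$ be the order in which the labels appear when read clockwise starting at $r$. For a decorated permutation $w$, put
\[
I_r(w)=\{i\in[n] : i<_r w^{-1}(i), \text{ or $i$ is a clockwise fixed point}\}.
\]

\begin{Th}[{\cite[Sects.~16--17]{Pos}; see also \cite{Oh}}]\label{thm:bij}
For each positroid $\M$ on $[n]$, there is a unique decorated permutation $w$ such that, for every $r$, the lexicographically first basis of $\M$ with respect to $<_r$ is $I_r(w)$. The map $\M\mapsto w$ is a bijection from positroids on $[n]$ to decorated permutations of $[n]$.
\end{Th}

This $w$ is what we call the decorated permutation of $\M$. Note also that $\M(\Pi_\M)=\M$. Indeed, the only nonzero Pl\"ucker coordinate of the origin of $\Omega_J$ is $\Delta_J$, so this point lies in $\Pi_\M$ for every $J\in\M$.

\section{Proofs}\label{sec:proofs}

We begin with the geometry. Fix $X$ as in Theorem~\ref{thm:stable}. For $J\in\M(X)$, let $G_J$ be the bipartite graph with sides $J$ and $[n]\setminus J$ in which $a\in J$ is joined to $b\notin J$ when $J-a+b\in\M(X)$. By \eqref{eq:coords}, the edges of $G_J$ index the coordinates that are not identically zero on $X\cap\Omega_J$. Hence the smallest coordinate subspace containing $X\cap\Omega_J$ is
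\[
L_J=\{x\in\Omega_J : x_{ab}=0 \text{ unless $ab$ is an edge of } G_J\}.
\]
Its dimension is the degree $\deg J$ of $J$ in the Johnson graph of $\M(X)$. Since $X\cap\Omega_J$ is a closed subset of the vector space $L_J$ and has dimension $\dim X$,
\begin{equation}\label{eq:degree}
\deg J=\dim X \quad\Longleftrightarrow\quad X\cap\Omega_J=L_J.
\end{equation}

The first lemma uses the fact that $T$ contains the dilations of each chart, a standard tool for minuscule Schubert varieties; see for instance \cite{BP}. For smoothness criteria for $T$-stable varieties in general flag varieties, see Carrell and Kuttler \cite{CK}.

\begin{Lemma}\label{lem:cone}
If $X$ is smooth, then $X\cap\Omega_J=L_J$ for every $J\in\M(X)$.
\end{Lemma}

\begin{proof}
In \eqref{eq:action}, take $t_i=1$ for $i\in J$ and $t_i=s$ for $i\notin J$. This multiplies every coordinate by $s$, so the closed set $X\cap\Omega_J$ is a cone with vertex at the origin. A cone lies in its tangent space at the vertex. By smoothness the two have the same dimension, so they are equal. Thus $X\cap\Omega_J$ is a $T$-stable linear subspace. The characters $t_a^{-1}t_b$ in \eqref{eq:action} are pairwise distinct, so it is a coordinate subspace, and therefore equals $L_J$.
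\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Lemma~\ref{lem:cone} and \eqref{eq:degree} give (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) holds because $Y_P$ is smooth.

Assume (b), and fix $J\in\M(X)$. We claim that the ends of every three-edge path in $G_J$ are adjacent. Write the path as $b',a,b,a'$, with $a,a'\in J$ and $b,b'\notin J$. The middle edge gives $J'=J-a+b\in\M(X)$. The outer edges show that
\[
J'-b+b'=J-a+b' \qquad\text{and}\qquad J'-a'+a=J-a'+b
\]
are in $\M(X)$, so $bb'$ and $a'a$ are edges of $G_{J'}$. Consider the point of $\Omega_{J'}$ with $x_{bb'}=x_{a'a}=1$ and all other coordinates zero. It lies in $L_{J'}$, and hence in $X$ by \eqref{eq:degree}. In its matrix, column $b'$ equals column $b$, and column $a$ equals column $a'$. So its minor on the columns
\[
(J'\setminus\{b,a'\})\cup\{b',a\}=J-a'+b'
\]
is $\pm1$. Therefore $a'b'$ is an edge of $G_J$, as claimed.

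A shortest path between vertices on opposite sides of $G_J$ has odd length, and by the claim this length is $1$. Thus every connected component of $G_J$ is a complete bipartite graph or a single vertex. The vertex sets $B$ of the components, with $k_B=|J\cap B|$, form a ranked partition $P$. By \eqref{eq:degree} and \eqref{eq:block},
\[
X\cap\Omega_J=L_J=Y_P\cap\Omega_J.
\]
Both $X$ and $Y_P$ are closed and irreducible, so taking closures gives $X=Y_P$.
\end{proof}

\begin{Ex}
Let $X$ be the hypersurface $\Delta_{23}=0$ from Example~\ref{ex:intro}. For $J=\{1,2\}$, the graph $G_J$ is the path $3,2,4,1$, whose ends are not adjacent. Exchanging along the middle edge gives $J'=\{1,4\}$, and $X\cap\Omega_{J'}$ is the singular cone $x_{12}x_{43}=x_{13}x_{42}$. The claim above is a geometric counterpart of the known fact that every connected nonuniform matroid has this four-element matroid as a minor; see \cite[Prop.~4]{BKSYY}.
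\end{Ex}

We turn to the combinatorics. The next lemma is a special case of results of Ardila, Rinc\'on, and Williams \cite[Sect.~7]{ARW}. We include a direct proof.

\begin{Lemma}\label{lem:noncrossing}
Let $P$ be a ranked partition. Then $\U_P$ is a positroid if and only if $P$ is noncrossing. In that case its decorated permutation is $w_P$.
\end{Lemma}

\begin{proof}
Suppose $a<b<c<e$, with $a,c$ in a block $B$ and $b,e$ in another block $B'$. Since $0<k_B<|B|$ and $0<k_{B'}<|B'|$, there is a set $K$ disjoint from $\{a,b,c,e\}$ with $K\cup\{a,b\}\in\U_P$. Write $Kab$ for $K\cup\{a,b\}$, and similarly for other pairs. Then $Kab$, $Kce$, $Kae$, and $Kbc$ are bases, and $Kac$ is not. For a matrix with matroid $\U_P$ and nonnegative maximal minors, the Pl\"ucker relation
\[
\Delta_{Kac}\Delta_{Kbe}=\Delta_{Kab}\Delta_{Kce}+\Delta_{Kae}\Delta_{Kbc}
\]
would equate zero with a positive number. So $\U_P$ is not a positroid.

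Now let $P$ be noncrossing. We realize $\U_P$ with nonnegative maximal minors by induction on the number of blocks, starting from the empty matrix. Choose a block $B$ minimizing $\max B-\min B$. It is an interval, since any other block meeting $[\min B,\max B]$ would lie strictly inside it. Let $[\,A'\ A''\,]$ be such a realization for the remaining blocks, split into the columns before and after $B$. Let $V=(b^{\,i-1})_{i\in[k_B],\,b\in B}$ be the Vandermonde matrix, whose maximal minors are positive. The minor $\Delta_I$ of
\[
\begin{bmatrix} 0&V&0\\ (-1)^{k_B}A'&0&A''\end{bmatrix}
\]
is zero unless $|I\cap B|=k_B$. In that case it equals $\Delta_{I\cap B}(V)\,\Delta_{I\setminus B}([\,A'\ A''\,])$, because moving a column of the left block past $k_B$ columns of $V$ cancels its factor $(-1)^{k_B}$. So this matrix is the required realization.

Finally, for each $r$, take the $<_r$-first $k_B$ elements of every block $B$. The resulting set is both the lexicographically first basis of $\U_P$ and the set $I_r(w_P)$. By Theorem~\ref{thm:bij}, the decorated permutation of $\U_P$ is $w_P$.
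\end{proof}

The last lemma is the equivalence (4)$\Leftrightarrow$(5). As in \cite{BW1,BW2}, we reduce to a diagram that does not decompose and then locate a crossed alignment. Here one extremal choice locates it.

\begin{Lemma}\label{lem:pattern}
A decorated permutation $w$ has no crossed alignment if and only if $w=w_P$ for a noncrossing ranked partition $P$.
\end{Lemma}

\begin{proof}
Let $w=w_P$ with $P$ noncrossing. Arcs in different blocks do not cross, so the three arcs involved in a crossed alignment would lie in one block $B$. But the span of each arc of $B$ contains exactly $k_B+1$ elements of $B$, so no two of these arcs form an alignment.

For the converse, assume that $w$ has no crossed alignment, and use induction on $n$. The case $n=1$ is clear, so let $n\ge2$. Suppose $w$ preserves a nonempty proper cyclic interval $S$. Crossings and alignments of chords depend only on the cyclic order of their endpoints, so the induction hypothesis applies to the restrictions of $w$ to $S$ and to its complement. The two resulting partitions together form a noncrossing partition of $[n]$, and we are done.

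We may therefore assume that $w$ preserves no such interval. In particular, $w$ has no fixed point. Let $\delta(i)\in[n-1]$ be the residue of $w(i)-i$ modulo $n$. If $\delta$ is constant, then $D(w)$ is a single spirograph. Otherwise $\delta(i+1)<\delta(i)$ for some $i$, with indices modulo $n$. Rotating the labels so that $i=1$, we obtain
\[
1<2<w(2)<w(1).
\]
We show that this leads to a crossed alignment.

Call $j$ \emph{inner} if $1<j<w(j)<w(1)$. For such a $j$, the arcs $j\mapsto w(j)$ and $1\mapsto w(1)$ form an alignment. Let $m$ be the largest integer such that $[2,m]$ is covered by the intervals $[j,w(j)]$ with $j$ inner. Since $2$ is inner, $2<m<w(1)$. As $w$ does not preserve $[2,m]$, some $h\in[2,m]$ has $w(h)\notin[2,m]$. If $m<w(h)<w(1)$, then $h$ is inner and $[h,w(h)]$ covers $m+1$, contrary to the choice of $m$. Hence
\[
w(h)\in[w(1),n]\cup\{1\}.
\]
Choose an inner $j$ with $j\le h\le w(j)$. Then $h\ne1$, and $h\ne j$ because $h$ is not inner. For each of the chords $1\mapsto w(1)$ and $j\mapsto w(j)$, the points $h$ and $w(h)$ lie weakly on opposite sides. So $h\mapsto w(h)$ crosses both arcs of this alignment, a contradiction.
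\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $\Pi_\M$ is closed and $T$-stable, and $\M(\Pi_\M)=\M$. By Theorem~\ref{thm:dim}, it is irreducible of dimension $d$. Condition (3) restates (2). Hence Theorem~\ref{thm:stable} shows that each of (1), (2), and (3) is equivalent to the statement that $\Pi_\M=Y_P$ for some ranked partition $P$.

This statement is equivalent to (6). If $\Pi_\M=Y_P$, then $\M=\M(Y_P)=\U_P$. Conversely, if $\M=\U_P$, then $Y_P\subseteq\Pi_\M$. The charts $\Omega_J$ with $J\in\M$ cover $\Pi_\M$, and on each of them \eqref{eq:coords} and \eqref{eq:block} give $\Pi_\M\cap\Omega_J\subseteq Y_P$. So $\Pi_\M=Y_P$.

If (6) holds, say $\M=\U_P$, then Lemma~\ref{lem:noncrossing} shows that $P$ is noncrossing and $w=w_P$, which is (5). If (5) holds, say $w=w_P$ with $P$ noncrossing, then the same lemma shows that $\U_P$ is a positroid with decorated permutation $w$. By Theorem~\ref{thm:bij} we get $\M=\U_P$, which is (6). Finally, (4)$\Leftrightarrow$(5) is Lemma~\ref{lem:pattern}.
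\end{proof}

\end{document}
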